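\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pM}{{\partial M}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\mH}{\mathcal H}
\newcommand{\mG}{\mathcal G}
\newcommand{\mN}{\mathcal N}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}

\begin{document}
\title[Boundary jets from data on disjoint sets]{Boundary jets for Lorentzian Calder\'on problems with data on disjoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet-to-Neumann map of a wave operator with metric $g$, magnetic potential $A$ and scalar potential $q$ on an admissible Lorentzian manifold of dimension $n\ge3$. The sources and the measurements lie in disjoint open subsets $U$ and $V$ of the boundary. We prove that this map, given modulo smoothing operators, determines the full Taylor series of $g$, $A$ and $q$ up to gauge at the recoverable points of Yi and Zhang. The determination then spreads along all broken light rays from $U$ to $V$. For a residual set of metrics no gliding ray is needed: the Taylor series are determined at both ends of every broken light ray from $U$ to $V$. An example shows that this statement fails for some metrics.
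\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a time-oriented Lorentzian manifold of dimension $n\ge3$ and signature $(-,+,\dots,+)$, which is admissible in the sense of Definition \ref{def:adm}. For a smooth real $1$-form $A$ and a smooth real function $q$, put
\[
P=|\det g|^{-1/2}(\partial_j-iA_j)\,|\det g|^{1/2}g^{jk}(\partial_k-iA_k)+q .
\]
Given $f\in\mathcal E'(\pM)$, let $u$ be the solution of $Pu=0$, $u|_\pM=f$, that vanishes at early times. The Dirichlet-to-Neumann (DN) map is
\[
\Lambda_{g,A,q}f=(\partial_\nu u-iA(\nu)u)|_\pM,
\]
with $\nu$ the outward unit normal. For disjoint open sets $U,V\subset\pM$ we write $\Lambda^{U,V}_{g,A,q}f=(\Lambda_{g,A,q}f)|_V$, $f\in\mathcal E'(U)$. We ask at which boundary points this operator determines the Taylor series of the coefficients.

When $U=V$ the answer is known. The DN map is then pseudodifferential near the diagonal at timelike covectors, and Stefanov and Yang \cite{SY} recover the jets of $g,A,q$ from its symbol, as Lee and Uhlmann \cite{LU} did for the metric in the elliptic problem. The jet of a metric can also be recovered from short geodesics at a convex boundary; see \cite{LSU} for Riemannian metrics and \cite{S} for light rays. For interior uniqueness and non-uniqueness in the Lorentzian Calder\'on problem we refer to \cite{AFO,ORS,OS}.

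Most results for disjoint sets concern coefficients that do not depend on time. Uniqueness holds under controllability or spectral assumptions \cite{LO,KKLO,Y}, and counterexamples to related problems are given in \cite{DKN,Y}.

The closest work to ours is that of Yi and Zhang \cite{YZ}, who treat general admissible manifolds. At the points which they call recoverable, and which are defined by gliding rays from $U$ to $V$, they reconstruct the conformal class of the boundary metric and the tangential boundary value of $A$. They also determine the conformal factor up to a constant, and the jet of $g$ up to gauge. Their results do not cover $q$ or the normal derivatives of $A$. At other points they recover the boundary metric on one of the two sets when it is given on the other. Here we determine all the jets, and for generic metrics we remove the need for gliding rays.

\subsection*{Main results}
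We use the class of manifolds of \cite{YZ}, which is adapted from \cite{HU}.

\begin{defn}\label{def:adm}
A connected Lorentzian manifold $(M,g)$ with nonempty boundary is \emph{admissible} if
\begin{enumerate}
\item some smooth proper surjection $\tau\colon M\to\R$ has timelike differential;
\item the metric $\bar g$ induced on $\pM$ is Lorentzian;
\item $II(X,X)=g(\nabla_X\nu,X)>0$ for every nonzero null vector $X\in T\pM$.
\end{enumerate}
Time is oriented so that $\tau$ increases. We then call $(g,A,q)$ an admissible triple.
\end{defn}

\begin{defn}
Points $p\in U$ and $p'\in V$ are \emph{joined} if a future directed null geodesic, with finitely many transversal reflections at $\pM$, leaves the boundary at $p$ and arrives at $p'$. Both points are then called \emph{visible}.

Following \cite{YZ}, a null covector of $\bar g$ over $U$ is \emph{recoverable} if the null geodesic of $(\pM,\bar g)$ that it defines meets $V$ in the future. Over $V$, the geodesic is required to meet $U$ in the past. A point is \emph{recoverable} if it carries a recoverable covector when $n\ge4$, and two linearly independent ones when $n=3$.
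\end{defn}

Recoverable points are visible, but there may be many visible points and no recoverable one. This happens when a light ray crosses the interior from $U$ to $V$ before any signal can arrive along the boundary.

For real functions $\varphi,\psi$ define the gauge transformation
\begin{equation}\label{eq:gauge}
(g,A,q)^{\varphi,\psi}=\bigl(e^{2\varphi}g,\ A+d\psi,\ e^{-2\varphi}(q+\lambda^{-1}\Box_g\lambda)\bigr),\qquad \lambda=e^{(n-2)\varphi/2}.
\end{equation}
It preserves $\Lambda^{U,V}$ if $\psi=0$ on $U\cup V$ and if $(n-2)\varphi|_U$ and $n\varphi|_V$ equal the same constant. Diffeomorphisms fixing the boundary preserve it as well. This leads to the following notion.

\begin{defn}
Two triples \emph{have the same jet} at $p\in\pM$ if there are a neighborhood $O\subset\pM$ of $p$, a diffeomorphism $\Psi$ between neighborhoods of $O$ in $M$, and real functions $\varphi,\psi$, such that
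\[
\Psi|_O=\mathrm{Id},\qquad \varphi|_O\ \text{is constant},\qquad \psi|_O=0,
\]
and $\Psi^*(g_2,A_2,q_2)-(g_1,A_1,q_1)^{\varphi,\psi}$ vanishes to infinite order on $O$.
\end{defn}

We only use the singularities of the data. Our hypothesis is that
\begin{equation}\label{eq:data}
\Lambda^{U,V}_{g_1,A_1,q_1}-\Lambda^{U,V}_{g_2,A_2,q_2}\quad\text{maps $\mathcal E'(U)$ into $C^\infty(V)$,}
\end{equation}
or equivalently that this difference has a smooth kernel.

\begin{thm}\label{thm:all}
Let $n\ge3$, let $U,V\subset\pM$ be open and disjoint, and let two admissible triples satisfy \eqref{eq:data}. Then:
\begin{enumerate}
\item the same pairs of points are joined for $g_1$ and for $g_2$;
\item the triples have the same jet at every point that is recoverable for $g_1$;
\item if $p\in U$ and $p'\in V$ are joined, the triples have the same jet at $p$ if and only if they have the same jet at $p'$. In that case $(n-2)\varphi(p)=n\varphi(p')$.
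\end{enumerate}
\end{thm}

Thus the jets are determined at every point that is linked to a recoverable point by a finite chain of joined pairs. For generic metrics the chain does not need a recoverable point. Fix $M$ and $\tau$, and let $\mathcal M_\tau$ be the set of metrics that satisfy Definition \ref{def:adm} with this $\tau$. Give it the topology of $C^\infty$ convergence on compact sets. It is a $G_\delta$ subset of a Fr\'echet space, so its residual subsets are dense.

\begin{thm}\label{thm:generic}
Let $n\ge3$. There is a residual set $\mathcal R\subset\mathcal M_\tau$ with the following property. Let $U,V\subset\pM$ be any disjoint open sets, and let two admissible triples satisfy \eqref{eq:data}. If $g_1\in\mathcal R$, then the triples have the same jet at every visible point.
\end{thm}

No genericity is asked of $g_2$ or of the potentials, and $g_2$ need not lie in $\mathcal M_\tau$. The sets $U$ and $V$ may be arbitrarily small neighborhoods of the endpoints of a single ray. The condition on $g_1$ concerns only its lens relation; see Definition \ref{def:inv}.

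The next theorem shows that Theorem \ref{thm:generic} does not hold for all metrics, and that its set of points is optimal for \eqref{eq:data}, up to closure.

\begin{thm}\label{thm:sharp}
Let $n\ge3$.
\begin{enumerate}
\item There are admissible metrics $g_1,g_2$ on an $n$-manifold, and nonempty disjoint open sets $U,V$ consisting of visible points, such that $\Lambda^{U,V}_{g_1,0,0}=\Lambda^{U,V}_{g_2,0,0}$ although $\bar g_1$ and $\bar g_2$ are nowhere conformal.
\item Let $(g,A,q)$ be admissible, and let $p\in U\cup V$ lie outside the closure of the set of visible points. Then any smooth change of $q$ in a small enough neighborhood of $p$ changes $\Lambda^{U,V}_{g,A,q}$ by a smoothing operator.
\end{enumerate}
\end{thm}

Theorems \ref{thm:all} and \ref{thm:generic} are uniqueness results, and we prove no stability estimate. For $n=3$ and $g_1\notin\mathcal R$ we do not know whether one recoverable covector suffices.

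\subsection{Idea of the proof}
Along a ray with $k$ legs, the DN map is the Fourier integral operator $F=N(-B)^k$. Here $B$ carries the Dirichlet trace of a wave from one reflection point to the next, and $N$ is the difference of the outgoing and the incoming local DN maps. We show that each of these two operators determines the jets. For this we blow up the manifold at a glancing covector, in the manner of a Penrose limit \cite{Pe}. The limit is Friedlander's model operator \cite{F}, and the first term in which two triples differ leads to a problem for the Airy equation.

Yi and Zhang compare different reflection points of a ray that is close to a gliding ray. We apply their idea to the operators $F$ themselves and obtain $B$ with its full symbol. This gives Theorem \ref{thm:all}(2).

On a general ray we use Green's identity, which gives $F^*N^{-1}F=-N$. For two triples with the same data, it follows that $F$ intertwines a quotient of the two operators $N$ on $U$ with a similar quotient on $V$. If one of the quotients is constant, so is the other, and this is Theorem \ref{thm:all}(3). If they are not constant, Egorov's theorem yields a nonconstant function that is rational in the momenta at both ends of the ray. A dimension count shows that a generic metric has no such function.

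\subsection{Outline of the paper}
Section \ref{sec:prelim} collects facts on rays and gauges. Section \ref{sec:fio} describes the DN map and proves the intertwining relation. Section \ref{sec:local} determines the jets from $N$ or from $B$, and Section \ref{sec:glide} extracts $B$ from the data near a gliding ray. Section \ref{sec:generic} contains the genericity argument. The three theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Broken bicharacteristics and gliding rays}
On $T^*\pM\setminus0$ put $r(y,\xi)=-\bar g^{-1}(\xi,\xi)$. The hyperbolic, glancing and elliptic sets are $\mH=\{r>0\}$, $\mG=\{r=0\}$ and $\{r<0\}$. A covector $\rho\in\mH$ has two null lifts to $T^*M$. One defines a light ray that leaves the boundary toward the future, and the other a light ray that arrives from the past. We call these rays outgoing and incoming. If the outgoing ray returns to $\pM$, the tangential part of its covector at the first return is $L\rho$. The \emph{lens relation} $L$ is a homogeneous canonical transformation between open subsets of $\mH$.

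We use two facts about admissible manifolds.
\begin{itemize}
\item[(G1)] Light rays from the interior hit $\pM$ transversally. Along an inextendible broken null geodesic, $\tau$ increases strictly from $-\infty$ to $\infty$, with finitely many reflections in each slab $\tau^{-1}([a,b])$. Hence the reflection points depend smoothly on $\rho\in\mH$, and their number in a slab is locally bounded. See \cite[Propositions 2.4 and 2.12]{HU}.
\item[(G2)] If $\rho\in\mH$ tends to $\rho_0\in\mG$, then $L^{\pm1}\rho$ are eventually defined and tend to $\rho_0$. The broken null geodesic of $\rho$ converges locally uniformly to the null geodesic of $(\pM,\bar g)$ defined by $\rho_0$, called its \emph{gliding ray}. Every point of the gliding ray is a limit of reflection points. See \cite[Lemma 24.3.5]{H} and \cite[Section 2.5]{YZ}.
\end{itemize}
The recoverable covectors form an open subset of $\mG$, and by (G2) their base points are visible.

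Let $O\subset\pM$ be open. We call an open set $\Gamma\subset\mG|_O$ \emph{ample} if each of its fibers is nonempty when $n\ge4$, and contains two linearly independent covectors when $n=3$. A homogeneous polynomial in $\xi$ that vanishes on a fiber of an ample set is divisible by $r$. Indeed, for $n\ge4$ the null cone is an irreducible quadric, and for $n=3$ it consists of two lines.

\subsection{Gauge equivalence}
A function $u$ solves the wave equation of $(g,A,q)$ if and only if $e^{i\psi}\lambda^{-1}u$ solves that of $(g,A,q)^{\varphi,\psi}$. We write $(y,z)$ for boundary normal coordinates, so that $z\ge0$ in $M$ and $g=dz^2+g_{\alpha\beta}(y,z)dy^\alpha dy^\beta$. The following normalization is a variant of the one in \cite[Section 2]{SY}.

\begin{lem}\label{lem:normal}
Near any boundary point, after a transformation \eqref{eq:gauge} with $\varphi=\psi=0$ on $\pM$, we have $A_z=0$ and
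\begin{equation}\label{eq:normal}
P=\partial_z^2+\mathsf e\,\partial_z+R(y,z,D_y),\qquad \mathsf e=\partial_z\log|\det g|^{1/2}=O(z^\infty).
\end{equation}
\end{lem}

\begin{proof}
Take $\varphi=z^k\beta(y)$ with $k\ge1$. The normal coordinates of $e^{2\varphi}g$ solve $|d\hat z|_g=e^\varphi$ and $g^{-1}(d\hat z,d\hat y)=0$. So $\hat z=z+O(z^{k+1})$ and $\hat y=y+O(z^{k+2})$. It follows that $\log|\det g|^{1/2}$, computed in normal coordinates, changes by $(n-1)z^k\beta+O(z^{k+1})$. We can thus remove its Taylor coefficients of orders $k=1,2,\dots$ in turn, and Borel's lemma gives $\varphi$. Then we solve $\partial_z\psi=-A_z$ with $\psi|_{z=0}=0$.
\end{proof}

The principal symbol of $R$ is $r(y,z,\xi)=-g^{\alpha\beta}\xi_\alpha\xi_\beta$. Strict null-convexity is conformally invariant, and it says that
\begin{equation}\label{eq:convex}
\partial_zr(y,0,\xi)=-2II(\xi^\sharp,\xi^\sharp)<0\qquad\text{for }(y,\xi)\in\mG .
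\end{equation}

\section{DN Map as an FIO}\label{sec:fio}

We write $\equiv$ for equality modulo smooth functions, or microlocally modulo smoothing operators. Inverses are microlocal parametrices.

\subsection{Optics construction}\label{sub:optics}
We recall the standard theory of transversal reflection; see \cite{T}, \cite[Section 24.2]{H}, \cite{SY} and \cite[Section 3]{YZ}. It allows complex $A$ and $q$.

Let $WF(f)$ lie in a small conic neighborhood of $\rho\in\mH$. Near the base point of $\rho$ there are solutions $K_\out f$ and $K_\inc f$ of $Pu\equiv0$, $u|_\pM\equiv f$, whose singularities lie on the outgoing and on the incoming rays, respectively. They are unique modulo smooth functions. Their Neumann data are $\Lambda_\out f$ and $\Lambda_\inc f$, where $\Lambda_\out,\Lambda_\inc$ are classical pseudodifferential operators on $\mH$. Put
\[
N=\Lambda_\out-\Lambda_\inc .
\]
If $L\rho$ is defined, then $K_\out f$ continues along the rays to the next boundary point, where it is incoming. We denote its trace there by $Bf$. The operator $B$ is an elliptic Fourier integral operator of order zero associated with $L$. Reversing the time orientation replaces $B$ by $B^{-1}$ and $N$ by $-N$.

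These objects are built by solving eikonal and transport equations and summing asymptotic series. Therefore, if $P$ depends smoothly on a parameter, the phases and symbols can be chosen smooth in the parameter, with errors that are jointly smooth in all variables.

In the normal form \eqref{eq:normal}, the two kinds of solutions satisfy $\partial_zu\equiv b_\pm(y,z,D_y)u$. Here $b_\pm$ are the formal classical symbols determined by
\begin{equation}\label{eq:riccati}
\partial_zb_\pm+b_\pm\#b_\pm+\mathsf e\,b_\pm+R(y,z,\xi)=0,\qquad b_\pm=\pm i\sqrt r+\text{lower order terms},
\end{equation}
and $\#$ is the composition of symbols in $y$. So $N$ is elliptic, and its full symbol is $(b_+-b_-)|_{z=0}$ up to a locally constant sign. By induction in \eqref{eq:riccati}, each homogeneous term of $b_\pm$ has the form $r^{-l}(\pi_1\pm\pi_2\sqrt r)$, with $\pi_1,\pi_2$ polynomial in $\xi$. Consequently
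\begin{equation}\label{eq:algebraic}
\text{each homogeneous term of $b_+-b_-$ is $r^{1/2-l}$ times a polynomial in $\xi$, for some $l$.}
\end{equation}

Under \eqref{eq:gauge} with $\psi|_\pM=0$, the operators $B$ and $N$ become
\begin{equation}\label{eq:transform}
e^{-(n-2)\varphi/2}\,B\,e^{(n-2)\varphi/2}\qquad\text{and}\qquad e^{-n\varphi/2}\,N\,e^{(n-2)\varphi/2}.
\end{equation}
The term containing $\partial_\nu\varphi$ is the same in $\Lambda_\out$ and $\Lambda_\inc$, and cancels. In particular, passing to the normal form changes neither $B$ nor $N$.

If $WF(f)\subset\mH$, the solution of the Dirichlet problem is $\sum_{k\ge0}K_\out(-B)^kf$ modulo a smooth function. At the $k$-th return to the boundary, the outgoing wave has trace $(-B)^kf$ and the incoming wave has the opposite trace. Hence, microlocally on $\mH$,
\begin{equation}\label{eq:sum}
\Lambda_{g,A,q}\equiv\Lambda_\out+\sum_{k\ge1}N(-B)^k .
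\end{equation}
By (G1) the sum is locally finite, and the graphs of the maps $L^k$ are disjoint. If $WF(f)$ lies in the elliptic set, the elliptic boundary parametrix shows that $\Lambda_{g,A,q}f$ is smooth outside $\operatorname{supp}f$.

\subsection{Conservation of flux}
Adjoints are taken with respect to the volume measure of $\bar g$.

\begin{lem}\label{lem:flux}
If $A$ and $q$ are real, then $N^*\equiv-N$ and $B^*NB\equiv N$.
\end{lem}

\begin{proof}
With $\partial_\nu^A=\partial_\nu-iA(\nu)$, Green's formula reads
\[
\int_M\bigl(Pu\cdot\bar v-u\,\overline{Pv}\bigr)=\int_\pM\bigl(\partial^A_\nu u\cdot\bar v-u\,\overline{\partial^A_\nu v}\bigr).
\]
Microlocalize $f$ and $h$ near $\rho\in\mH$. First take $u=\chi K_\out f$ and $v=\chi K_\inc h$, where $\chi$ is a cutoff equal to $1$ near the base point of $\rho$. The outgoing and incoming rays are disjoint in $\operatorname{supp}d\chi$, so the left side is a form in $(f,h)$ with smooth kernel. This gives $\Lambda_\inc^*\equiv\Lambda_\out$, and hence $N^*\equiv-N$.

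Next take $u=K_\out f$ and $v=K_\out h$, continued to the next boundary point and cut off away from the rays. The left side again has a smooth kernel. The two ends of the ray give
\[
\Lambda_\out-\Lambda_\out^*+B^*(\Lambda_\inc-\Lambda_\inc^*)B\equiv0,
\]
which is the second claim.
\end{proof}

\subsection{Comparison of two DN maps}
Assume \eqref{eq:data}, and use the index $j=1,2$ for the objects of the two triples. Define $m>0$ by $d\mathrm{vol}_{\bar g_2}=m\,d\mathrm{vol}_{\bar g_1}$. The two adjoints are related by $T^{*_2}=m^{-1}T^{*_1}m$. On $\mH_1\cap\mH_2$ put
\[
Q_U=N_1^{-1}mN_2,\qquad Q_V=N_1mN_2^{-1}.
\]

\begin{prop}\label{prop:compare}
Let $\rho\in\mH_1\cap T^*U$, and suppose that $\rho'=L_1^k\rho\in T^*V$ with $k\ge1$. Then $\rho,\rho'\in\mH_2$, and there is $l\ge1$ such that near $\rho$
\begin{equation}\label{eq:F}
L_1^k=L_2^l,\qquad F:=N_1(-B_1)^k\equiv N_2(-B_2)^l .
\end{equation}
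Moreover, near $\rho$,
\begin{equation}\label{eq:intertwine}
Q_U\equiv F^{-1}Q_VF .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:sum}, the pairs $(L_1^k\tilde\rho,\tilde\rho)$ with $\tilde\rho$ near $\rho$ lie in the wave front relation of the first DN map, and hence in that of the second. So no such $\tilde\rho$ is elliptic for $g_2$. Every glancing covector is a limit of elliptic ones, and therefore $\rho\in\mH_2$. Now \eqref{eq:sum} applies to both triples. Near $(\rho',\rho)$ each sum has at most one term that is not smoothing, and that term is elliptic. This proves \eqref{eq:F}.

Lemma \ref{lem:flux} gives $F^{*_j}N_j^{-1}F\equiv-N_j$ for $j=1,2$, that is,
\[
F^{*_1}N_1^{-1}F\equiv-N_1,\qquad F^{*_1}mN_2^{-1}F\equiv-mN_2 .
\]
Multiplying the second identity on the left by the inverse of the first gives \eqref{eq:intertwine}.
\end{proof}

\section{Determine Jets from Local Operators}\label{sec:local}

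In this section $A$ and $q$ may be complex.

\begin{prop}\label{prop:local}
Let $P_1,P_2$ be in the normal form \eqref{eq:normal} over an open set $O\subset\pM$. Suppose that they have the same boundary metric and that both satisfy \eqref{eq:convex}. Assume one of the following.
\begin{enumerate}
\item[(a)] At $z=0$ we have $b_{1,+}-b_{1,-}=b_{2,+}-b_{2,-}$ on $\mH|_O$.
\item[(b)] There is an ample set $\Gamma\subset\mG|_O$ such that each point of $\Gamma$ has a conic neighborhood on whose hyperbolic part $B_1\equiv B_2$ or $B_1\equiv B_2^{-1}$.
\end{enumerate}
Then $g_1-g_2$, $A_1-A_2$ and $q_1-q_2$ are $O(z^\infty)$ over $O$.
\end{prop}

\subsection{The model operator}
Write $y=(s,x,v)\in\R\times\R^{n-3}\times\R$, with dual variables $\xi=(\sigma,\eta,\omega)$. For $\kappa>0$ put
\[
r_0=\sigma\omega-|\eta|^2,\qquad W(z,\xi)=r_0-\kappa z\omega^2,\qquad P^0=\partial_z^2+W(z,D_y).
\]
We work in the cone $\mathcal C=\{r_0>0,\ \omega>0\}$. Along a ray of $P^0$ the covector $\xi$ is constant. A ray that leaves $z=0$ returns transversally, and $y$ is translated by a function of $\xi$. Hamilton's equations show that the change in $s$ has absolute value
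\begin{equation}\label{eq:shift}
2\sqrt{r_0}/(\kappa\omega).
\end{equation}

In this section a prime denotes $\partial_z$. The symbols $b^0_\pm$ of $P^0$ do not depend on $y$, and they solve $b'+b^2+W=0$. We use the classical third order operator of the resolvent expansion (see \cite{GD}),
\[
\mathcal Lh=\tfrac12h'''+2Wh'+W'h .
\]
For any $h=h(z,\xi)$, direct differentiation gives the two identities
\begin{gather}
(\partial_z+2b^0_\pm)\bigl((hb^0_\pm)'-\tfrac12h''\bigr)=-\mathcal Lh,\label{eq:id1}\\
(\partial_z^2+W)\bigl(h\partial_z-\tfrac12h'\bigr)=\bigl(h\partial_z+\tfrac32h'\bigr)(\partial_z^2+W)-\mathcal Lh .\label{eq:id2}
\end{gather}

\begin{lem}\label{lem:model}
Let $S=(b^0_+-b^0_-)^{-1}$ and $\alpha_l=3l+\frac12$.
\begin{enumerate}
\item As a formal symbol, $S=\sum_{l\ge0}c_l(W')^{2l}W^{-\alpha_l}$, where
\[
c_0=\frac1{2i},\qquad c_{l+1}=-\frac{\alpha_l(\alpha_l+1)(\alpha_l+2)}{12(l+1)}\,c_l .
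\]
\item Let $d=\sum_kd_kz^k\omega^{o_k}$ be a finite sum, with $d_k\in\mathbb C$ and $o_k\in\{0,1,2\}$. There is a polynomial $h$ in $z$ with $\mathcal Lh=d$, whose coefficients are finite sums of homogeneous functions on $\mathcal C$ of nonpositive integer degrees. If $h(0,\cdot)$ vanishes on a nonempty open set, then $d=0$.
\item If this $h$ satisfies $h'S=hS'$ at $z=0$, as formal symbols, then $h(0,\cdot)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction, the term of degree $1-l$ in $b^0_\pm$ is $(\pm1)^{l+1}(W')^lW^{(1-3l)/2}$ times a constant. So $S$ has the stated form. The two Riccati equations give $S'=(b^0_++b^0_-)S$, and then $2SS''-(S')^2+4WS^2=-1$. Differentiating, we get $\mathcal LS=0$. The recursion follows from
\[
\mathcal LW^{-\alpha}=(1-2\alpha)W'W^{-\alpha}-\tfrac12\alpha(\alpha+1)(\alpha+2)(W')^3W^{-\alpha-3}.
\]

(2) We have
\[
\mathcal Lz^j=-(2j+1)\kappa\omega^2z^j+2j\,r_0z^{j-1}+\tfrac12j(j-1)(j-2)z^{j-3}.
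\]
So $\mathcal L$ is triangular and invertible on polynomials in $z$, and $h$ has the stated form. Solving from the top coefficient down, we see that $(\mathcal L^{-1}z^k)|_{z=0}$ is, for fixed $\omega$, a polynomial in $r_0$ of degree exactly $k$. The functions $r_0$ and $\omega$ are independent variables on $\mathcal C$. Hence $h(0,\cdot)=0$ forces all $d_k$ to vanish.

(3) Fix $\xi\in\mathcal C$ and evaluate the identity at $\xi/t$. We obtain an identity of formal power series,
\[
\mathsf a(t)\sum_lc_l\theta^lt^{2l}=\mathsf b(t)\sum_l\alpha_lc_l\theta^lt^{2l}.
\]
Here $\theta=(W')^2/W^3>0$, while $\mathsf a(t)=h'(0,\xi/t)$ and $\mathsf b(t)=-h(0,\xi/t)W'/W$ are polynomials in $t$. The functions $W,W'$ are evaluated at $(0,\xi)$.

Suppose $\mathsf b\ne0$. Then $\mathsf a$ and $\mathsf b$ vanish to the same order at $t=0$, so after a division we may assume $\mathsf b(0)\ne0$. Since $|c_{l+1}/c_l|\to\infty$, comparing the coefficients of $t^{2l}$ gives $\mathsf a(0)+o(1)=\alpha_l(\mathsf b(0)+o(1))$ as $l\to\infty$. This is impossible because $\alpha_l\to\infty$.
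\end{proof}

\subsection{Scaling at a glancing covector}\label{sub:scaling}
Let $P$ satisfy \eqref{eq:normal} and \eqref{eq:convex}, and let $\rho_0=(y_0,\xi_0)\in\mG$. Choose geodesic normal coordinates $y=(s,x,v)$ for $\bar g$, centered at $y_0$, such that $\xi_0=dv$ and $r(0,0,\xi)=r_0(\xi)$. The first derivatives of $\bar g$ vanish at the origin. The $s$-axis is a null geodesic, and by the Gauss lemma $\bar g(\partial_s,\cdot)$ is a multiple of $dv$ along it. Thus $\bar g^{vv}(s,0,0)=0$. Define
\[
\delta_\e(s,x,v,z)=(\e s,\e^2x,\e^3v,\e^2z),\qquad P^\e=\e^4\,\delta_\e^*\,P\,(\delta_\e^*)^{-1}.
\]
A coefficient $c$ of $D_s^iD_x^\beta D_v^l$ in $P$ becomes $\e^{4-i-2|\beta|-3l}\,c\circ\delta_\e$ in $P^\e$. The exponent is negative only for $D_xD_v$ and for $D_v^2$. In the first case $c\circ\delta_\e=O(\e^2)$. In the second case the Taylor series of $c$ has no term linear in $y$ and no term $s^2$, so
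\[
c\circ\delta_\e=-\kappa\e^2z+O(\e^3),\qquad \kappa=-\partial_zr(y_0,0,\xi_0)>0 .
\]
Therefore, on compact sets, $P^\e$ extends smoothly to $\e=0$, where it equals the model operator $P^0$ with this $\kappa$.

\subsection{Proof of Proposition \ref{prop:local}}
In case (a) put $\Gamma=\mG|_O$. Expand
\[
R_2-R_1\sim\sum_{k\ge0}z^kE_k,
\]
where the $E_k$ are differential operators on $O$. It suffices to show that all $E_k$ vanish, since $g$, $A$ and $q$ can be read in turn from the terms of orders $2$, $1$ and $0$ in $R$.

Suppose that they do not. If $E_k\ne0$, let $o_k$ be its order on $O$ and $f_k\not\equiv0$ its principal symbol, and put
\[
w_k=4+2k-3o_k,\qquad w=\min_kw_k .
\]
The boundary metrics agree, so $o_0\le1$. Hence $w\ge0$, and $w_k=0$ only for $(k,o_k)=(1,2)$. We claim that
\begin{equation}\label{eq:claim}
f_k(\rho_0)=0\qquad\text{whenever }w_k=w\text{ and }\rho_0\in\Gamma .
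\end{equation}

The claim leads to a contradiction. Take $k$ with $w_k=w$. Since $\Gamma$ is ample, $f_k$ is divisible by $r$. So $o_k=2$, $k\ge1$ and $f_k=\beta(y)r$. By the minimality of $w$, all $E_{k'}$ with $k'<k$ have order at most one. Hence $r_2=(1+\beta z^k)r_1+O(z^{k+1})$. But the two metrics have the same determinant up to $O(z^\infty)$, by \eqref{eq:normal}. Therefore $\beta=0$ and $f_k\equiv0$.

To prove \eqref{eq:claim}, fix $\rho_0\in\Gamma$ and scale both operators as in Section \ref{sub:scaling}. Let $\kappa_1,\kappa_2$ be the constants of their limits. In case (a), the uniqueness of solutions of \eqref{eq:riccati} shows that the symbols $b^\e_{j,\pm}$ of $P_j^\e$ are rescalings of $b_{j,\pm}$. So they satisfy the identity in (a) for small $\e>0$.

In case (b) we reverse the time orientation of $g_2$, if necessary, so that $B_1\equiv B_2$ near $\rho_0$. Fix $\xi^0\in\mathcal C$. For $\omega>0$ the direction of $(\e^{-1}\sigma,\e^{-2}\eta,\e^{-3}\omega)$ tends to $dv$. Hence $B_1^\e\equiv B_2^\e$ in a fixed conic neighborhood of $(0,\xi^0)$, for all small $\e>0$.

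\smallskip
\emph{The case $w=0$.} Here $f_1(\rho_0)=\kappa_1-\kappa_2$. Let $\e\to0$. In case (a) the two models have the same symbol $S$, and the term $l=1$ in Lemma \ref{lem:model}(1) gives $\kappa_1^2=\kappa_2^2$. In case (b) they have the same lens relation, and we use \eqref{eq:shift}. As $\kappa_j>0$, in both cases $\kappa_1=\kappa_2$.

\smallskip
From now on $w\ge1$. The two models are then equal, and
\[
P_2^\e-P_1^\e=\e^w\,d(z,D_y)+O(\e^{w+1}),\qquad d=\sum_{w_k=w}f_k(\rho_0)z^k\omega^{o_k}.
\]
Let $h$ be given by Lemma \ref{lem:model}(2). It remains to show that $h(0,\cdot)$ vanishes on an open set.

\smallskip
\emph{Case (a), $w\ge1$.} Each homogeneous term of $b^\e_{j,\pm}$ is a smooth function of finitely many derivatives of the coefficients. So, term by term,
\[
b^\e_{2,\pm}-b^\e_{1,\pm}=\e^w\dot b_\pm+O(\e^{w+1}),\qquad \dot b_\pm'+b^0_\pm\#\dot b_\pm+\dot b_\pm\#b^0_\pm+d=0 .
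\]
This linear equation has only one formal classical solution, because $b^0_\pm$ is elliptic. By \eqref{eq:id1}, the solution is the symbol $(hb^0_\pm)'-\frac12h''$, which does not depend on $y$. Hence $\dot b_+-\dot b_-=(h/S)'$. This vanishes at $z=0$ by (a), and Lemma \ref{lem:model}(3) gives $h(0,\cdot)=0$.

\smallskip
\emph{Case (b), $w\ge1$.} Let $WF(f)$ lie near $(0,\xi^0)$. The model lens relation preserves $\xi$ and translates $y$. So for small $\e\ge0$, up to errors smooth in $(\e,y)$,
\[
B_j^\e f(y)=\int e^{i\phi_j^\e(y,\xi)}a_j^\e(y,\xi)\hat f(\xi)\,d\xi .
\]
Here $\phi^\e_j$ is the homogeneous generating function of the lens relation, $a_j^\e$ is a classical symbol, and both are smooth in $\e$. The operator, modulo smoothing operators, determines $\phi^\e_j$ and every homogeneous term of $a^\e_j$. These therefore agree for $j=1,2$ when $\e>0$, and by continuity when $\e=0$. It follows that $B_2^\e f-B_1^\e f$ is jointly smooth in $(\e,y)$.

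Let $u_j^\e$ be the outgoing solution for $P_j^\e$ with trace $f$, continued up to its return to $z=0$. Let $u_{j,l}$ be the coefficient of $\e^l$ in its Taylor expansion at $\e=0$, and put $u=u_{1,0}$. The $u_{j,l}$ are given by oscillatory integrals with the same phases as $u$, so they are outgoing for $P^0$. Expand the equations $P_j^\e u_j^\e\equiv0$ in $\e$. The uniqueness of outgoing solutions gives $u_{1,l}\equiv u_{2,l}$ for $l<w$, by induction. Then $\dot u=u_{2,w}-u_{1,w}$ satisfies
\[
P^0\dot u\equiv-d(z,D_y)u .
\]
The trace of $\dot u$ at the start of the ray is smooth, since $f$ does not depend on $\e$. Its trace at the end is smooth by the previous paragraph.

Cut off $h$ to a conic neighborhood of $\xi^0$, and put $T=h(z,D_y)\partial_z-\frac12h'(z,D_y)$. By \eqref{eq:id2}, $Tu-\dot u$ is outgoing and $P^0(Tu-\dot u)\equiv0$. So $B^0$ maps its trace at the start to its trace at the end. For one choice of sign, this says
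\[
B^0\bigl(hb^0_\pm-\tfrac12h'\bigr)(0,D_y)f\equiv\bigl(hb^0_\mp-\tfrac12h'\bigr)(0,D_y)B^0f .
\]
Fourier multipliers in $y$ commute with $P^0$, and hence microlocally with $B^0$. Thus
\[
h(0,D_y)\,(b^0_+-b^0_-)(0,D_y)\,B^0f\equiv0
\]
for all such $f$. The last two operators are elliptic, so $h(0,\xi)$ decreases rapidly in a cone around $\xi^0$. Being a finite sum of homogeneous functions, it vanishes there. This proves \eqref{eq:claim} and the proposition. \qed

\section{Recover the Operator $B$ near Gliding Rays}\label{sec:glide}

We return to real potentials and assume \eqref{eq:data}. At the level of lens relations, the next statement is due to Yi and Zhang \cite[Sections 4 and 5]{YZ}.

\begin{prop}\label{prop:B}
Let $\rho_0$ be a recoverable covector for $g_1$. In a conic neighborhood of $\rho_0$ we have $\mG_1=\mG_2$ and $\mH_1=\mH_2$. On its hyperbolic part, for one $j\in\{1,-1\}$,
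\[
B_1\equiv B_2^{\,j}\quad\text{if }\rho_0\in T^*U,\qquad B_1\equiv mB_2^{\,j}m^{-1}\quad\text{if }\rho_0\in T^*V .
\]
\end{prop}

\begin{proof}
Let $\rho_0\in T^*U$, and choose an open set $V'\Subset V$ that is met by its forward gliding ray. By (G2) there is a conic neighborhood $\mN\subset T^*U$ of $\rho_0$ such that the forward gliding rays from $\mN\cap\mG_1$ meet $V'$, and the forward broken rays from $\mN\cap\mH_1$ reflect in $V'$.

By Proposition \ref{prop:compare}, $\mN\cap\mH_1\subset\mH_2$, and the forward reflection points of $\rho\in\mN\cap\mH_1$ in $V'$ are the same for both metrics. By (G2), their number tends to infinity as $\rho$ tends to a point $\rho_1\in\mN\cap\mG_1$. So $\rho_1\notin\mH_2$ by (G1). As $\rho_1$ is a limit of points of $\mH_2$, it lies in $\mG_2$. The hypersurfaces $\mG_1$ and $\mG_2$ therefore coincide near $\rho_0$, and so do their hyperbolic sides. We shrink $\mN$ accordingly and write $\mH$ for both. For either metric, every broken ray from $\mN\cap\mH$ now reflects in $V$.

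Choose a smaller conic neighborhood $\mN'$ such that $\mN'\cap\mH$ is connected and is mapped into $\mN$ by $L_1$ and by $L_2$. For $\rho\in\mN'\cap\mH$ there is $k\ge1$ with $L_1^{k+1}\rho\in T^*V$. Apply \eqref{eq:F} at $\rho$ and at $L_1\rho$:
\[
N_1(-B_1)^{k+1}\equiv N_2(-B_2)^l\ \text{ near }\rho,\qquad N_1(-B_1)^k\equiv N_2(-B_2)^{l'}\ \text{ near }L_1\rho .
\]
With $j=l-l'$ we get $-B_1\equiv(-B_2)^j$ and $L_1=L_2^j$ near $\rho$. The last identity determines $j$, since broken rays are not periodic. So $j$ is locally constant, and hence constant on $\mN'\cap\mH$. By symmetry $L_2=L_1^i$ there, for a constant integer $i$. By (G2) we may iterate these identities close to $\rho_0$, which gives $L_1=L_1^{ij}$. Thus $ij=1$, so $j=\pm1$ and $B_1\equiv B_2^j$.

If $\rho_0\in T^*V$, we argue in the same way with backward rays. For hyperbolic $\rho$ near $\rho_0$, choose $k\ge1$ with $L_1^{-k}\rho\in T^*U$, and apply \eqref{eq:F} at that covector with the exponents $k+1$ and $k$. The quotient is now
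\[
N_1B_1N_1^{-1}\equiv N_2B_2^jN_2^{-1},\qquad j=\pm1 .
\]
By Lemma \ref{lem:flux}, $NBN^{-1}\equiv(B^*)^{-1}$. Hence $B_1^{*_1}\equiv(B_2^j)^{*_2}=m^{-1}(B_2^j)^{*_1}m$, and we take adjoints.
\end{proof}

\section{Exclude Rational Invariants for Generic Metrics}\label{sec:generic}

A function on an open conic subset of $T^*\pM$ is \emph{rational} if it is locally a quotient of two real homogeneous polynomials in $\xi$ with smooth coefficients, the denominator being nonzero.

\begin{defn}\label{def:inv}
Let $k\ge1$, and let $\mN$ be a connected open conic subset of the domain of $L^k$. A \emph{rational invariant} of $L^k$ on $\mN$ is a nonconstant rational function $a$ of degree at most zero, whose denominator is a power of $r$, such that $a\circ L^{-k}$ is also rational. We let $\mathcal R$ be the set of $g\in\mathcal M_\tau$ that have no rational invariant for any $k$ and $\mN$.
\end{defn}

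\begin{prop}\label{prop:generic}
For $n\ge3$ the set $\mathcal R$ is residual in $\mathcal M_\tau$.
\end{prop}

We first show that the jet of $L^k$ at a point can be moved freely. This is an analogue for light rays of the perturbation theorem of Klingenberg and Takens \cite{KT}. For the use of control theory in such lemmas, see \cite{LRR}.

In this section $(x,v;\eta,\omega)$, with $x,\eta\in\R^{n-2}$, are coordinates on $T^*\R^{n-1}$, and $\rho_*=(0,0;0,1)$. Fix an integer $J\ge1$. Let $\mathfrak g$ be the Lie algebra of $J$-jets at $\rho_*$ of Hamilton fields $H_f$, where $f$ is real and homogeneous of degree one, and $f$ and $df$ vanish at $\rho_*$. The $J$-jets of diffeomorphisms fixing $\rho_*$ form a matrix group. Let $\mathbf G$ be its connected Lie subgroup with Lie algebra $\mathfrak g$.

\begin{lem}\label{lem:generate}
Put $\zeta=\eta/\omega$. The algebra $\mathfrak g$ is generated by the jets of the fields $H_{\omega F}$, where $F(x,v,\zeta)$ is a monomial of total degree at least two and of degree at most two in $\zeta$.
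\end{lem}

\begin{proof}
The quadratic forms $F(x,\zeta)$ are in the span of the generators. Their Hamilton fields annihilate $\omega$ and $\tilde v=v+\frac12x\cdot\zeta$, and act on $(x,\zeta)$ as $\mathfrak{sp}(2n-4,\R)$. Let $\mathcal P_l$ be the space of homogeneous polynomials of degree $l$ in $(x,\zeta)$. The $\mathcal P_l$ are irreducible and pairwise inequivalent modules for this algebra.

For $i+l\ge2$, the monomial $v^ix_1^l=(\tilde v-\frac12x\cdot\zeta)^ix_1^l$ is a generator. It lies in $\bigoplus_{j=0}^i\tilde v^{\,i-j}\mathcal P_{l+2j}$, and its component in $\tilde v^{\,i}\mathcal P_l$ is nonzero. The module that it generates therefore contains $\tilde v^{\,i}\mathcal P_l$. These spaces span all polynomials in $(x,v,\zeta)$ without constant and linear terms.
\end{proof}

\begin{lem}\label{lem:control}
Let $g\in\mathcal M_\tau$, and let $\rho$ lie in the domain of $L_g^k$. There are homogeneous canonical transformations $\chi_\pm$ with $\chi_-(\rho)=\rho_*$, and a smooth family $g_t\in\mathcal M_\tau$, defined for small $t\in\R^D$ with $g_0=g$, such that
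\[
L^k_{g_t}=\chi_+\circ\Phi_t\circ\chi_-\quad\text{near }\rho,\qquad j^J\Phi_t\in\mathbf G,
\]
and $t\mapsto j^J\Phi_t$ is a submersion into $\mathbf G$ at points arbitrarily close to $t=0$.
\end{lem}

\begin{proof}
Take an interior point on the first leg $\gamma$ of the ray. Parametrize $\gamma$ so that this point is $\gamma(0)$ and $\dot\gamma^\flat$ is the covector of the ray. Near $\gamma(0)$, choose a solution $s$ of the eikonal equation $g^{-1}(ds,ds)=0$ with $ds(\dot\gamma)\ne0$. Replacing $s$ by a function of $s$, we make it equal to the parameter on $\gamma$. Complete it to coordinates $(s,x,v)$ with $\nabla s=\partial_v$. The dual metric is then
\[
g^{-1}=2\sigma\omega+\mathsf Q(s,x,v;\eta,\omega),
\]
where $\mathsf Q$ is quadratic in $(\eta,\omega)$, and $\omega=1$ on the ray. Substitutions $x\mapsto x-x(s)$ and $v\mapsto v-v(s)+c(s)\cdot x$ preserve this form. With them we arrange that $(x,v;\eta,\omega)=\rho_*$ along the ray.

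The null bicharacteristics, parametrized by $s$, are the trajectories of the $s$-dependent Hamiltonian $\mathsf Q/(2\omega)$. Its Hamilton field vanishes at $\rho_*$, so its jet lies in $\mathfrak g$. Fix a small $\delta>0$. The parts of the broken rays before and after the segment $|s|\le\delta$ define $\chi_-$ and $\chi_+$. Since $\tau$ is strictly monotone, the broken ray of $\rho$ passes through a small coordinate box only once.

Let $F_1,\dots,F_D$ be monomials as in Lemma \ref{lem:generate}, and let $X_i=j^JH_{\omega F_i}$. We can choose this list, with repetitions, so that
\begin{equation}\label{eq:product}
t\mapsto\exp(t_DX_D)\cdots\exp(t_1X_1)
\end{equation}
is a submersion into $\mathbf G$ at some point. Indeed, consider the vectors $\mathrm{Ad}(\phi)X$, where $X$ is a generator and $\phi$ is a finite product of exponentials of generators. Their span contains the generators and is invariant under brackets with them, so it is $\mathfrak g$. If $\mathrm{Ad}(\phi_l)Y_l$ is a basis of such vectors, then $\prod_l\phi_l\exp(t_lY_l)\phi_l^{-1}$ is a submersion at $t=0$, and it is a restriction of a map of the form \eqref{eq:product}.

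Take $\theta_i\in C_c^\infty(-\delta,\delta)$ with disjoint supports, met by the ray in the order $i=1,\dots,D$, and with integral one in the direction of travel. Let $\beta(x,v)$ be a cutoff equal to $1$ near the origin, and put
\[
g_t^{-1}=g^{-1}+2\beta\sum_it_i\theta_i(s)\,\omega^2F_i(x,v,\eta/\omega).
\]
The added term is a smooth quadratic form with compact support in the interior. So $g_t\in\mathcal M_\tau$ for small $t$. The ray of $\rho$ is unchanged, and $L^k_{g_t}=\chi_+\Phi_t\chi_-$, where $\Phi_t$ is the flow of $\mathsf Q/(2\omega)+\sum t_i\theta_i\,\omega F_i$ across $|s|\le\delta$.

The jet $j^J\Phi_t\in\mathbf G$ is found from a linear matrix differential equation whose coefficients are affine in $t$. It therefore extends to a real analytic function of $t\in\R^D$. As the supports of the $\theta_i$ shrink to $s=0$, this function converges in $C^1_{\rm loc}(\R^D)$ to \eqref{eq:product}, multiplied on both sides by fixed elements of $\mathbf G$. So for suitable $\theta_i$ it is a submersion at some point. By analyticity it is a submersion on a dense subset of $\R^D$.
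\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Fix a countable atlas of $\pM$ and a countable dense subset of $T^*\pM\setminus0$. Take $\rho$ in this subset, integers $k,C\ge1$, two charts of which the first contains the base point of $\rho$, and four degrees. Let $\mathcal V$ be the space of quadruples $(a_1^-,a_2^-,a_1^+,a_2^+)$ of real polynomials in $(y,\xi)$ that are homogeneous of these degrees in $\xi$ and of degree at most $J$ in $y$. We regard $a^-=a_1^-/a_2^-$ as a function over the first chart and $a^+=a_1^+/a_2^+$ as a function over the second.

We have $\dim\mathcal V=O(J^{n-1})$, and $2n-3>n-1$ because $n\ge3$. So we can fix $J$, depending on the degrees, with
\begin{equation}\label{eq:count}
\binom{J+2n-3}{2n-3}-1>\dim\mathcal V .
\end{equation}
Let $\mathcal O$ be the open set of $g\in\mathcal M_\tau$ for which $L^k_g\rho$ is defined and lies over the second chart. Let $\mathcal Z$ be the set of $g\in\mathcal O$ for which some quadruple of norm at most $C$ satisfies
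\[
|a_2^-(\rho)|,\ \ |a_2^+(L_g^k\rho)|,\ \ |(da^-\wedge\xi\,dy)(\rho)|\ \ge\ 1/C,\qquad j^J_\rho(a^+\circ L^k_g-a^-)=0 .
\]
By compactness, $\mathcal Z$ is closed in $\mathcal O$.

These countably many sets $\mathcal Z$ cover $\mathcal M_\tau\setminus\mathcal R$. To see this, let $a$ be a rational invariant. If $da\wedge\xi\,dy$ vanished identically, then $\partial_\xi a=0$, and $\partial_ya$ would be parallel to $\xi$ for an open set of $\xi$. Then $a$ would be constant. So $da\wedge\xi\,dy\ne0$ at some $\rho$ in our dense subset. Replacing the coefficients of $a$ and of $a\circ L^{-k}$ by their Taylor polynomials gives a quadruple as above.

It remains to show that $\mathcal Z$ has empty interior. Let $g\in\mathcal O$ and apply Lemma \ref{lem:control}. The point $L^k_{g_t}\rho$ does not depend on $t$. Let $\mathcal V'\subset\mathcal V$ be the open set where the three quantities bounded below by $1/C$ are nonzero. Put $\tilde a=a^-\circ\chi_-^{-1}$, and define on $\mathbf G\times\mathcal V'$ the smooth map
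\[
\Theta=j^J_{\rho_*}\bigl(a^+\circ\chi_+\circ\Phi-\tilde a\bigr),\qquad \Phi\in\mathbf G .
\]
At a zero of $\Theta$, its derivative along the curve $\Phi\circ\exp(tH_f)$ is $j^J(H_f\tilde a)=-j^J(H_{\tilde a}f)$.

The field $H_{\tilde a}$ is not radial at $\rho_*$, since $da^-\wedge\xi\,dy\ne0$ and $\chi_-$ preserves the canonical $1$-form. So on functions $f$ homogeneous of degree one, restricted to the $(2n-3)$-dimensional slice $\omega=1$, it acts as $Y+c$, where $c$ is a function and $Y$ is a vector field with $Y(\rho_*)\ne0$. Given a function $\phi$ on the slice with $\phi(\rho_*)=0$, solve $(Y+c)f=\phi$ with $f=0$ on a hypersurface through $\rho_*$ transversal to $Y$. Then $f$ and $df$ vanish at $\rho_*$. Hence the rank of $d\Theta$ at a zero is at least the left side of \eqref{eq:count}.

The zero set of $\Theta$ is therefore covered by countably many submanifolds of dimension less than $\dim\mathbf G$. Its projection to $\mathbf G$ has measure zero. By Lemma \ref{lem:control}, there are arbitrarily small $t$ for which $j^J\Phi_t$ is outside this projection. For such $t$ we have $g_t\notin\mathcal Z$.
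\end{proof}

\section{Proof of Main Theorems}\label{sec:proofs}

\begin{lem}\label{lem:Q}
Let $\rho\in\mH_1\cap\mH_2$ lie over $p$, and let $Q$ be $Q_U$ or $Q_V$. The two triples have the same jet at $p$ if and only if $Q\equiv c$ near $\rho$ for a constant $c$. In that case $|c|=e^{(n-2)\varphi(p)}$ for $Q_U$ and $|c|=e^{n\varphi(p)}$ for $Q_V$.
\end{lem}

\begin{proof}
Suppose that the jets are the same. By \eqref{eq:riccati}, the symbol of $N$ depends only on the Taylor series of the coefficients at the boundary and on the time orientation. So \eqref{eq:transform} gives $N_2\equiv\pm e^{-\varphi}N_1$. As $m=e^{(n-1)\varphi}$, the operator $Q$ is a constant of the stated modulus.

Conversely, let $Q\equiv c$. The principal symbols satisfy
\begin{equation}\label{eq:principal}
\sigma(Q_U)^2=m^2r_2/r_1,\qquad \sigma(Q_V)^2=m^2r_1/r_2 .
\end{equation}
So the quadratic forms $r_1$ and $r_2$ are positive multiples of each other over a neighborhood $O$ of $p$, say $\bar g_2=e^{2\varphi}\bar g_1$. Then $c^2$ equals $e^{2(n-2)\varphi}$ or $e^{2n\varphi}$. Thus $\varphi$ is constant, and $N_2\equiv\pm e^{-\varphi}N_1$ near $\rho$.

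Apply \eqref{eq:gauge} with this constant to the first triple, and put both triples in normal form. Then $b_{1,+}-b_{1,-}=\pm(b_{2,+}-b_{2,-})$ near $\rho$, and the principal symbols show that the sign is $+$. By \eqref{eq:algebraic} the identity extends to all of $\mH|_O$, after shrinking $O$. Proposition \ref{prop:local}(a) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Part (1) follows from \eqref{eq:F}. For part (3), note that by \eqref{eq:intertwine} we have $Q_U\equiv c$ near $\rho$ if and only if $Q_V\equiv c$ near $\rho'$, and apply Lemma \ref{lem:Q}.

For part (2), let $O$ be a small connected neighborhood of a recoverable point. The recoverable covectors over $O$ form an ample set $\Gamma$. By Proposition \ref{prop:B}, $r_2$ vanishes on $\Gamma$ and has the sign of $r_1$ nearby. Hence $\bar g_2=e^{2\varphi}\bar g_1$ on $O$, for a smooth function $\varphi$. Extend $\varphi$ to $M$, apply \eqref{eq:gauge} to the first triple, and put both triples in normal form. Denote the new objects of the first triple by $\hat P_1$, $\hat A_1$, $\hat B_1$. By \eqref{eq:transform} and Proposition \ref{prop:B}, near each point of $\Gamma$,
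\[
\mu\hat B_1\mu^{-1}\equiv B_2^{\pm1},\qquad
\mu=\begin{cases}e^{(n-2)\varphi/2},&O\subset U,\\ e^{-n\varphi/2},&O\subset V.\end{cases}
\]
Extend $\mu$ independently of $z$. The left side is the operator $B$ of $\mu\hat P_1\mu^{-1}$. This wave operator is still in normal form. It has the metric and the scalar potential of $\hat P_1$, and the complex magnetic potential $\hat A_1-i\,d\log\mu$. By Proposition \ref{prop:local}(b), its coefficients agree with those of $P_2$ to infinite order. Since $\hat A_1$ and $A_2$ are real, $d\mu=0$. So $\varphi$ is constant on $O$, and the triples have the same jet.
\end{proof}

\begin{rem}
Part (2) also holds for complex $q$. Over $U$ the proof does not use that $q$ is real. Over $V$, the proof of Lemma \ref{lem:flux} gives $\tilde B^*NB\equiv N$, where $\tilde B$ belongs to $(g,A,\bar q)$. The argument then applies to the triples $(g_j,A_j,\bar q_j)$.
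\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Take $\mathcal R$ from Definition \ref{def:inv}. It is residual by Proposition \ref{prop:generic}. Let $g_1\in\mathcal R$, and let $p\in U$ and $p'\in V$ be joined by the ray from $\rho$ to $\rho'=L_1^k\rho$. Choose a connected conic neighborhood $\mN$ of $\rho$ on which Proposition \ref{prop:compare} holds.

By \eqref{eq:intertwine} and Egorov's theorem, $\sigma(Q_U)=\sigma(Q_V)\circ L_1^k$ on $\mN$. If $\sigma(Q_U)^2$ were not constant, it would be a rational invariant, by \eqref{eq:principal}. So both principal symbols equal one constant $c$. In particular $r_2$ is a multiple of $r_1$ over the base of $\mN$ and over that of $L_1^k\mN$. By \eqref{eq:algebraic}, every homogeneous term of the symbols of $Q_U$ and $Q_V$ is now a polynomial in $\xi$ divided by a power of $r_1$.

Suppose that $Q_U-c$ has order at most $-j$ on $\mN$, where $j\ge1$. By \eqref{eq:intertwine} the same holds for $Q_V-c$ on $L_1^k\mN$, and their symbols of degree $-j$ satisfy $a_U=a_V\circ L_1^k$. There is no rational invariant, so the real and imaginary parts of $a_U$ are constant. As they are homogeneous of degree $-j$, they vanish. By induction $Q_U\equiv c$ on $\mN$, and hence $Q_V\equiv c$ on $L_1^k\mN$. Lemma \ref{lem:Q} shows that the triples have the same jet at $p$ and at $p'$.
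\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) The example rests on reciprocity in one dimension. Cylinders with two ends are used in a similar way for the elliptic problem in \cite{DKN}. On $M=\R_t\times\mathbb T^{n-2}_\theta\times[-1,1]_z$ put
\[
g_j=-e^{-2(n-2)h_j(z)}dt^2+e^{2h_j(z)}|d\theta|^2+dz^2,\qquad h_1(z)=z^2+z,\quad h_2(z)=h_1(-z).
\]
At both ends $\partial_\nu h_j>0$, and
\[
II=\partial_\nu h_j\,\bigl((n-2)e^{-2(n-2)h_j}dt^2+e^{2h_j}|d\theta|^2\bigr).
\]
So both metrics are admissible with $\tau=t$. Let $U=\{z=-1\}$ and $V=\{z=1\}$. The light rays with constant $\theta$ cross the slab, so all points of $U\cup V$ are visible. At each end $\{h_1,h_2\}=\{0,2\}$, so the boundary metrics are not conformal.

We have $\det g_j=-1$. Let $f\in C_c^\infty(U)$, and take the Laplace transform in $t$, with large real parameter $\lambda$, and the Fourier coefficient $l$ in $\theta$. The solutions satisfy
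\[
\partial_z^2\hat u_j+W_j\hat u_j=0,\qquad \hat u_j(-1)=\hat f,\qquad \hat u_j(1)=0,
\]
where $W_j=-e^{2(n-2)h_j}\lambda^2-e^{-2h_j}|l|^2$. Let $\phi_j$ solve the same equation with $\phi_j(-1)=0$ and $\partial_z\phi_j(-1)=1$. Since $W_j<0$, we have $\phi_j(1)>0$. The Wronskian of $\hat u_j$ and $\phi_j$ is constant, which gives $\partial_z\hat u_j(1)=-\hat f/\phi_j(1)$.

Now $W_2(z)=W_1(-z)$, so $\phi_1(z)$ and $\phi_2(-z)$ solve the same equation. Evaluating their Wronskian at $z=\pm1$ gives $\phi_1(1)=\phi_2(1)$. Hence the two restricted DN maps agree on smooth $f$, and by continuity on $\mathcal E'(U)$.

(2) Let $O$ be a neighborhood of $p$ in $U$ or in $V$ that contains no visible point. By strict null-convexity, $p$ has a neighborhood $\Omega$ in $M$ such that $\Omega\cap\pM\subset O$ and every leg of a broken ray that meets $\Omega$ has an endpoint in $O$. So no broken ray runs from $U$ to $V$ through $\Omega$. By (G2), no gliding ray does either. On an admissible manifold these are all the generalized bicharacteristics.

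Let $\chi$ be smooth and supported in $\Omega$, and let $u$ and $\tilde u$ be the solutions with data $f\in\mathcal E'(U)$ for $q$ and for $q+\chi$. Then $\tilde u-u$ vanishes on $\pM$ and at early times, and $(P+\chi)(\tilde u-u)=-\chi u$. Outside the singularities of the source and of the Dirichlet data, the boundary wave front set of a solution is a union of maximal generalized bicharacteristics \cite[Theorem 24.5.3]{H}. A singularity of $\tilde u-u$ over $V$ could therefore be followed backward to a singularity of $u$ over $\Omega$, and from there to a singularity of $f$. This would give a ray of the excluded kind. Hence $\partial_\nu(\tilde u-u)$ is smooth on $V$.
\end{proof}

\end{document}
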